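\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\def\e{\varepsilon}
\def\cX{{\mathcal X}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\Pr{\mathbb{P}}
\newcommand{\rr}{\tilde r_H}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Rainbow Spanning Subgraphs of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ random points in $[0,1]^d$, give each pair one of $q$ random colors, and add the edges in order of length. Frieze and P\'erez-Gim\'enez proved that for $q=(1+\eta)n$ a rainbow Hamilton cycle a.a.s.\ appears together with the first Hamilton cycle. We replace the cycle by any spanning graph $H$ with no isolated vertices and maximum degree $o(\log\log n/\log\log\log n)$, and we allow any $q\ge e(H)$. A rainbow copy of $H$ requires a copy of $H$ and $e(H)$ distinct colors. We show that these two requirements always determine its hitting radius up to a constant factor. They determine it asymptotically if $H$ has bandwidth $o(\log n)$ or appears far above the connectivity threshold. They determine it exactly if $q=e(H)$ or $q\ge(1+\eta)e(H)$ and $H$ is a Hamilton cycle, an $F$-factor or, in the Euclidean norm, a fixed power of a Hamilton cycle. Even the constant-factor statement fails for maximum degree $(2+\e)\log\log n$.
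\end{abstract}

\section{Introduction}
A subgraph of an edge-colored graph is {\em rainbow} if its edges have pairwise distinct colors. We ask when a randomly colored random geometric graph first contains a rainbow copy of a prescribed spanning graph $H$. The number of colors may be as small as $e(H)$.

For the Erd\H{o}s--R\'enyi graph, work of Cooper and Frieze~\cite{CF}, Frieze and Loh~\cite{FL} and Ferber and Krivelevich~\cite{FK} established that $(1+\eta)n$ colors give a rainbow Hamilton cycle at the Hamiltonicity threshold {\em asymptotically almost surely} (a.a.s.). Bal and Frieze~\cite{BalF} used exactly $n$ colors, at the price of a constant factor in the number of edges. Ferber, Nenadov and Peter~\cite{FNP} embedded general graphs of bounded degree with a small surplus of colors. Bell, Frieze and Marbach~\cite{BFM} and Han and Yuan~\cite{HY} proved rainbow versions of the spread theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} that need no surplus; see~\cite{AHPT} for recent applications. These general theorems give away a logarithmic factor in the density, which is too much for our purposes.

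Let $\cX$ consist of $n$ independent uniform points of $[0,1]^d$, where $d\ge2$ is fixed. Distances are measured in the $p$-norm $\|\cdot\|$ for a fixed $1<p\le\infty$, and $\theta$ is the volume of the unit ball. The graph $G_r$ joins the points of $\cX$ at distance at most $r$. Every pair of points has an independent uniform color from $[q]$. Let $H=H_n$ be a graph with $n$ vertices and $m\le q$ edges, and put
\begin{align*}
r_H&=\inf\{r: G_r\text{ contains a copy of }H\},\\
r^*&=\inf\{r: \text{at least $m$ colors appear on }G_r\},\\
\rr&=\inf\{r: G_r\text{ contains a rainbow copy of }H\}.
\end{align*}
Then $\rr\ge r_H\vee r^*$, where $\vee$ denotes the maximum. Define $r_0$ by
\[
\theta nr_0^d=(2^{d-1}/d)\log n+2^{d-2}(3-d-2/d)\log\log n-\omega,
\]
where $\omega\to\infty$ slowly. If $H$ has no isolated vertices, then a.a.s.\ $r_H\ge r_0$ by~\cite[Theorem~8.4]{Pen}. For a Hamilton cycle, $r_H$ is a.a.s.\ the radius at which the minimum degree reaches $2$, and for a perfect matching it is the radius at which the minimum degree reaches $1$~\cite{BBKMW,MPW}. For other graphs, even trees of bounded degree, $r_H$ can be far larger; see~\cite{ADILS,Esp,ELMW} for results on uncolored spanning subgraphs.

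Bal, Bennett, P\'erez-Gim\'enez and Pra{\l}at~\cite{BBPP} proved that a.a.s.\ $\rr=r_H$ for Hamilton cycles and perfect matchings when $q$ is a large multiple of $n$. For Hamilton cycles, Frieze and P\'erez-Gim\'enez~\cite{FP} lowered this to $q=\lceil(1+\eta)n\rceil$ for any fixed $\eta>0$. For both graphs they conjectured that a.a.s.\ $\rr=r_H\vee r^*$ when $q=m$.

We show that $r_H\vee r^*$ governs all sufficiently sparse spanning graphs. Call $H$ {\em admissible} if it has no isolated vertices and its maximum degree is $o(\log\log n/\log\log\log n)$. The {\em bandwidth} of $H$ is the least $k$ for which $V(H)$ can be ordered with adjacent vertices at most $k$ places apart. Our exact statements assume that
\begin{equation}\label{pal}
q-m\le n^{o(1)}\qquad\text{or}\qquad q-m\ge n/\log n.
\end{equation}
This includes $q=m$ and every $q\ge(1+\eta)m$.

\begin{theorem}\label{th1}
For every $\e>0$ there is a constant $C=C(\e,d,p)$ such that, for every admissible $H$ and every $q\ge m$, a.a.s.
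\[
\rr\le\max\{(1+\e)r_H,\ (1+\e)r^*,\ Cr_0\}.
\]
If~\eqref{pal} holds, the second term may be replaced by $r^*$. If $H$ has bandwidth $o(\log n)$, the third term may be deleted. The two improvements can be combined.
\end{theorem}

Thus a.a.s.\ $\rr=\Theta(r_H\vee r^*)$, and $\rr\sim r_H\vee r^*$ if $r_H\vee r^*\gg r_0$ or the bandwidth is $o(\log n)$. For $q=m$ we have $\theta n(r^*)^d\sim(2m/n)\log n$. So in that case every admissible $H$ with bandwidth $o(\log n)$ and average degree at least $2^{d-1}/d+\e$ has a rainbow copy at the moment the last color appears. For $d\le3$ this covers all connected admissible graphs of bandwidth $o(\log n)$. For the following graphs we find the hitting radius whichever requirement is met last.

\begin{theorem}\label{th2}
Fix $k$ and assume~\eqref{pal}. A.a.s.\ $\rr=r_H\vee r^*$ in each of the following cases:
\begin{enumerate}[(i)]
\item $H$ is a Hamilton cycle;
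\item every component of $H$ has between $2$ and $k$ vertices;
\item $H$ is the $k$-th power of a Hamilton cycle, and $p=2$.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{FP} and, for the cube, Conjectures~3 and~5 of that paper. Finally, our degree bound is best possible up to a factor of about $\log\log\log n$, and~\eqref{pal} cannot be dropped from Theorem~\ref{th2}.

\begin{theorem}\label{th3}
\begin{enumerate}[(a)]
\item Fix $\e>0$. If $H$ is the $\lceil(1+\e)\log\log n\rceil$-th power of a Hamilton cycle and $q=m$, then $\rr/(r_H\vee r^*)\to\infty$ in probability.
\item Fix $1/2<a<1$ and a sufficiently large $k$. If $k$ divides $n$, $H$ is a $K_k$-factor and $q=m+\lfloor n^a\rfloor$, then a.a.s.\ $\rr>r_H\vee r^*$.
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.}
In Section~\ref{sec:struc} we find an uncolored copy of $H$ in which almost all points can be permuted freely within small cells. Such a copy can be deformed to pass through prescribed edges. Near the connectivity threshold we use the tessellation of~\cite{BBPP,MPW}, and we tour the cells much as in~\cite{BBKMW,MPW}.

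In Section~\ref{sec:color} we set aside a small random set $J$ of vertices and a small random set $R$ of colors. We then build a rainbow partial copy of $H$ that omits only vertices of $J$ and, when $q=m$, only colors of $R$. Awkward colors are placed by deformation. Most others are placed by swapping pairs of vertices, with a recursive repair of repetitions modeled on the procedure {\tt Problem-fix} of~\cite{FP}. The rest are placed using Haxell's matching theorem~\cite{Hax}. Since this works for most choices of $J$ and $R$, the possible completions form a very well spread family, and the theorem of~\cite{FKNP} finds one of them among edges whose colors we have kept hidden. The idea of obtaining spread by covering everything outside a random set comes from Sah, Sawhney and Simkin~\cite{SSS}.

\paragraph{Note about parameters $d$ and $p$.}
The restrictions $d\ge2$ and $p>1$ are those of the results that we quote from~\cite{BBPP}. The Euclidean norm is needed at one step of Lemma~\ref{band}, where a clique has to be given many common neighbors outside a nearly empty ball.

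\paragraph{Further remarks and open problems.}
We do not treat the torus, or the conditional Conjectures~4 and~6 of~\cite{FP}. We have also not settled the following question, which asks whether the remaining losses in Theorem~\ref{th1} can be removed.
\begin{question}
Is $\rr=r_H\vee r^*$ a.a.s.\ whenever $q=m$ and $H$ has bounded degree and no isolated vertices?
\end{question}

\section{Notation and structural properties}\label{sec:struc}
We write $L=\log n$ and $\ell=\log\log n$, and we assume that $n$ is large. For admissible $H$, we let $\Delta\ge2$ be an upper bound on its degrees with $\Delta=o(\ell/\log\ell)$. Thus
\begin{equation}\label{deg}
\ell^{O(\Delta)}=L^{o(1)}.
\end{equation}
Open and closed neighborhoods in $H$ are written $N(\cdot)$ and $N[\cdot]$, and $B(x,t)$ is the ball of radius $t$ about $x$. A quantity is {\em negligible} if it is at most $n\exp(-\Omega(L^{0.7}))$. It stays negligible when multiplied by a fixed power of $L$. If $X$ is a sum of independent indicators with mean $\nu$, then
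\begin{equation}\label{tail}
\Pr(X\ge t)\le(e\nu/t)^t,\qquad\text{and}\qquad \Pr(X\le t)\le e^{-\nu}(e\nu/t)^t\quad\text{for }0<t\le\nu .
\end{equation}
We use two general theorems.

\begin{lemma}[Haxell~\cite{Hax}]\label{hax}
Let $U,V$ be disjoint finite sets, and consider a hypergraph in which each edge consists of one element of $U$ and at most $k$ elements of $V$. Suppose that, for every nonempty $U'\subseteq U$, no subset of $V$ of size at most $(2k-1)(|U'|-1)$ meets all the edges that meet $U'$. Then some matching covers $U$.
\end{lemma}

\begin{lemma}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{spread}
There is an absolute constant $K_0$ with the following property. Let $S$ be a random subset of a finite set $Y$, with $|S|\le n$ and $\Pr(S\supseteq S_0)\le\pi^{|S_0|}$ for all $S_0\subseteq Y$. Retain the elements of $Y$ independently with probability at least $K_0\pi\log n$. Then, with probability at least $1/2$, some possible value of $S$ is wholly retained.
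\end{lemma}
By taking a union of independent samples, a retention probability $\omega(\pi\log n)$ gives the same conclusion a.a.s.

\subsection{Loose embeddings}
Suppose that the cube is divided into congruent cubic {\em cells}, and that some points of $\cX$ are declared {\em movable}. A {\em shuffle} is a permutation of $\cX$ that keeps each point in its cell and fixes all points that are not movable. Given a bijection $\phi:V(H)\to\cX$, an edge of $\phi(H)$ is {\em rigid} if neither end is movable. We use the same word for the corresponding edge of $H$.

Let $0<\delta\le1/10$ and $K$ be constants, and put $\mu=nr^d$. We call $\phi$ {\em $(\delta,K)$-loose at radius $r$} if $\mu\ge L/K$ and we can choose cells of side at least $r/K$ and diameter at most $\delta r/10$, and a set of movable points, with the following properties.
\begin{enumerate}[{\bf L1}]
\item Each cell has at most $K\mu$ points. It has either no movable points or at least $\mu/\ell^2$.
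\item Every shuffle maps $\phi(H)$ into $G_r$.
\item At most $n^{1/3}$ edges are rigid.
\item All but at most a fraction $n^{-1/K}$ of the cells are {\em clean}. This means that the cell has at least $\mu/K$ points, all movable, and that each edge of $\phi(H)$ with an end in it joins cells whose centers are within distance $(1-\delta)r$.
\end{enumerate}
A shuffle of a loose embedding is loose. Implicit constants may depend on $\delta$ and $K$. Looseness implies that there are $\Theta(n/\mu)$ cells, that $G_{2r}$ has maximum degree $O(\mu)$, and that $e(G_r)=\Theta(n\mu)$. Moreover, only $O(n^{1-1/K})$ points lie within distance $O(r)$ of a cell that is not clean.

Since the harmonic series diverges, there are an integer $T=T(\delta)\ge3$ and a nondecreasing function $\alpha$ on the nonnegative integers such that
\[
\alpha(t)=0\ \ (t\le2),\qquad\alpha(t)=1\ \ (t\ge T),\qquad t\,(\alpha(t+1)-\alpha(t))\le\delta/4 .
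\]
An edge of $G_{1.1r}$ is {\em usable} if all cells within distance $3Tr$ of its ends are clean. All but $O(n^{1-1/K}\mu)$ edges of $G_{1.1r}$ are usable.

\begin{lemma}\label{force}
Let $H$ be admissible and $\phi$ loose. Let $F$ be a matching of usable edges with at most $\mu/\sqrt L$ ends in each cell, and declare these ends not movable. Then there is a bijection $\phi_1$, differing from $\phi$ on at most $L|F|$ vertices, such that every shuffle maps $\phi_1(H)$ into $G_r\cup F$. The rigid edges of $\phi_1(H)$ are the original rigid edges and the edges of $F$.
\end{lemma}
\begin{proof}
Let $f(w)$ be the center of the cell of $\phi(w)$. For each $xy\in F$, let $z$ be the center of a cell containing the midpoint of $xy$, and choose a vertex $u$ with $f(u)=z$. We can keep the chosen vertices at pairwise distance more than $2T+1$ in $H$. Indeed, only $O(\mu/\sqrt L)$ earlier choices lie within distance $O(r)$ of $z$, and they exclude $O(\Delta^{2T+1}\mu/\sqrt L)=o(\mu)$ vertices.

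Let $v$ be a neighbor of $u$. Reassign $u$ to the cell of $x$ and $v$ to the cell of $y$. Reassign every other vertex $w$ at distance $t\le T$ from $u$ to a cell containing
\[
f'(w)=z+\alpha(t)(f(w)-z).
\]
Put $f'=f$ on the vertices that are not reassigned. If $ww'$ is an edge whose ends are at distances $t\le t'\le T$ from $u$ and are not $u$ or $v$, then
\begin{equation}\label{lip}
\|f'(w')-f'(w)\|\le\alpha(t')\|f(w')-f(w)\|+(\alpha(t')-\alpha(t))\,tr\le(1-3\delta/4)r .
\end{equation}

We now restore the number of vertices in each cell. For each reassigned vertex, take a shortest path of facet-sharing cells from its new cell to its old one. Shift one further vertex from each cell of this path, except the last, to the next cell. All these cells are clean, and each must supply $O(\Delta^T\mu/\sqrt L)=o(\mu)$ vertices. So the shifted vertices can be taken distinct and not reassigned. Define $\phi_1$ by sending each $u,v$ to its $x,y$, and every other vertex to a point of its assigned cell, agreeing with $\phi$ wherever possible. This changes $O(\Delta^T|F|)\le L|F|$ vertices.

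An edge with no end in a clean cell is unchanged. An edge at $u$ or $v$, other than $uv$, goes to a movable point in the cell of $z$, and so has length below $r$. For every remaining edge the final bound in~\eqref{lip} holds, and each point in the cell assigned to an end $w$ is within $\delta r/5$ of $f'(w)$. Such an edge has a movable end, and has length at most $r$ after any shuffle.
\end{proof}

\subsection{Existence of loose embeddings}
\begin{lemma}\label{general}
For every $0<\e\le1/10$ there are $C,K$ such that a.a.s.\ $H$ has an $(\e/2,K)$-loose embedding at every radius $r$ with $(1+\e)r_H\vee Cr_0\le r\le2d$.
\end{lemma}
\begin{proof}
By~\eqref{tail} and a union bound, a.a.s.\ the following holds for all integers $i$ with $ni^{-d}\ge100L$: each cell of side $1/i$ has between $ni^{-d}/2$ and $6ni^{-d}$ points. If $C$ is large, this applies to $i=\lceil20d/(\e r)\rceil$. Make all points movable and take any copy of $H$ in $G_{r_H}$. Cells have diameter at most $\e r/20$ and $r_H\le(1-0.9\e)r$, so {\bf L1}--{\bf L4} hold.
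\end{proof}

For radii close to $r_0$ we need the tessellation of~\cite{BBPP}. It depends on a small constant $\xi>0$, and its cells have side $s$ with $ns^d\sim\xi L$. Two cells are {\em adjacent} if their distance is at most $r_0-2ds$, in which case their points form a clique in $G_{r_0}$. A cell with at least $\xi^3L$ points is {\em dense}, and the others are {\em sparse}. The largest component of dense cells consists of the {\em good} cells. A cell that is neither good nor adjacent to a good cell is {\em ugly}. Note that every dense cell is good or ugly.

\begin{lemma}[{\cite[Lemmas 9--11]{BBPP}}, building on~\cite{MPW}]\label{cells}
If $\xi$ is small, then for every constant $A$ the following hold a.a.s.
\begin{enumerate}[{\bf P1}]
\item At most $2n^{1-\xi/2}$ cells are not good, and at most $n^{1/4}$ are ugly.
\item Each component of ugly cells has diameter at most $4d^2s$ in the maximum norm.
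\item Distinct components of ugly cells are at distance at least $4Ar_0$.
\end{enumerate}
\end{lemma}
By~\eqref{tail}, a.a.s.\ no cell has more than $2L/\log(1/\xi)$ points. We next show that an ugly component lies near the center of a nearly empty ball, and that there is no other large gap nearby.

\begin{lemma}\label{pit}
Fix $0<\beta<1/100$ and $A\ge10$. There is $c>0$ such that, for every $\eta>0$ and all sufficiently small $\xi$, a.a.s.\ each ugly component lies within distance $\beta r_0$ of a point $z$, its {\em pit}, with these properties.
\begin{enumerate}[{\bf P1}]\setcounter{enumi}{3}
\item Inside $B(z,Ar_0)$, the cube coincides with a convex cone with apex $z$.
\item The {\em core} $B(z,(1-2\beta)r_0)$ contains at most $\eta L$ points.
\item For every $y$ in the {\em shell} $\{y\in[0,1]^d:(1+2\beta)r_0\le\|y-z\|\le Ar_0\}$, the good cells contained in $B(y,\beta r_0)$ hold at least $cL$ points.
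\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the center of a cell, and let $i$ be the number of facets of the cube within distance $2Ar_0$ of $x$. Let $O$ consist of the points of the cube in $B(x,r_0)$ that are at least as far as $x$ from each of these facets. Then
\[
n\vol(O)\sim2^{d-1-i}L/d\ge(1-i/d)L .
\]
Let $O'$ be the union of the cells inside $O$ that are adjacent to the cell of $x$ and at distance more than $5d^2s$ from $x$ in the maximum norm. The fraction of $O$ outside $O'$ tends to $0$ with $\xi$. If the cell of $x$ is ugly, then its dense neighbors are ugly, so by {\bf P2} all cells in $O'$ are sparse.

Put $\beta'=\beta/(10d)$. Take a point $y$ of the cube with $\|y-x\|\le2Ar_0$ and $B(y,\beta'r_0)\cap O=\emptyset$, and let $Y$ be the union of the cells inside this ball. For small $\xi$ we have $n\vol(Y)\ge c_1L$, where $c_1>0$ does not depend on $\xi$. Suppose that the cell of $x$ is ugly and that the dense cells in $Y$ hold fewer than $cL$ points. Then $O'\cup Y$ has at most $(c+O(\xi^2))L\le2cL$ points, while its expected number of points is at least $(1-i/d+c_1/2)L$. By~\eqref{tail}, this has probability at most $n^{-(1-i/d)-c_1/4}$ for a suitable $c$ independent of $\xi$. For each $i$ there are $O(n^{1-i/d})$ pairs $(x,Y)$, so a.a.s.\ it never happens.

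Now let the cell of $x$ be ugly. Then $x$ is within $3\beta'r_0$ of each of the $i$ facets. Otherwise, moving $x$ by $3\beta'r_0$ towards that facet would give a point $y$ as above for which $Y$ has only sparse cells. Let $z$ be the projection of $x$ on the intersection of the $i$ facets, with $z=x$ if $i=0$. Then $\|x-z\|\le0.3\beta r_0$ and {\bf P4} holds. For $y$ in the shell, $B(y,\beta'r_0)$ misses $O$, and it contains no ugly cell by {\bf P2} and {\bf P3}. This gives {\bf P6}. Finally, each cell meeting the core is sparse or belongs to the ugly component. So the core has $O(\xi^2L+L/\log(1/\xi))$ points, with a constant independent of $\xi$, and {\bf P5} follows.
\end{proof}

\begin{lemma}\label{band}
Fix $\e,C>0$. Let $H$ have no isolated vertices, maximum degree $O(\ell)$ and bandwidth $o(L)$. There is a constant $K$ such that a.a.s.\ $H$ has a $(1/10,K)$-loose embedding
\begin{enumerate}[(a)]
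\item at every radius $r\in[(1+\e)r_0,Cr_0]$;
\item at every radius $r\in[r_H,Cr_0]$, if $H$ is as in Theorem~\ref{th2}.
\end{enumerate}
\end{lemma}
Part (a) implies that $r_H\sim r_0$ a.a.s. For bounded bandwidth this consequence is known; see the discussion in~\cite{ELMW}.
\begin{proof}
In (a), let $k$ be the bandwidth and $A=10$. In (b), let $k$ be as in Theorem~\ref{th2}, with $k=1$ in case (i), and let $A=k+10$. Apply Lemma~\ref{pit} with $\beta$ small in terms of $\e$ and $d$, and with $\eta$ small in terms of $c$ and $k$.

We first choose a set $D$ of points. In (a), let $D=\emptyset$. In (b), we may assume (a), so that $r_H\sim r_0$, and we fix a copy of $H$ in $G_{r_H}$. In case (ii), let $D$ be the union of its components that meet a core; these components keep their positions. In cases (i) and (iii), let $D$ consist of the points at most $k$ steps along the cycle from a point in a core, and call the maximal arcs in $D$ {\em pieces}. Each pit contributes at most $(2k+1)\eta L$ points to $D$, all within distance $(A-5)r_0$ of it. A good cell is {\em intact} if at most half of its points are in $D$. By {\bf P6},
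\begin{equation}\label{intact}
\text{for $y$ in a shell, the intact cells inside $B(y,\beta r_0)$ hold at least $cL/2$ points.}
\end{equation}

{\em Hosts.} We claim that the intact cells form a connected graph, and that every other cell with a point outside $D$ has a {\em host}. A host is an intact cell such that all distances between points of the two cells are at most $r$. In (a) only ugly cells need attention, and they have hosts by~\eqref{intact} when $4\beta\le\e$. In (b), a point $x\in\cX\setminus D$ within distance $(A-1)r_0$ of a pit $z$ lies outside the core. Moving it by $r_0/2$ directly away from $z$ gives a point $y$ of the shell, by {\bf P4}. So the cell of $x$ is adjacent to an intact cell inside $B(y,\beta r_0)$. The shell is connected, as $d\ge2$. Hence~\eqref{intact} shows that the intact cells within distance $(A-2)r_0$ of $z$ all lie in one component, and any path of good cells can be diverted around the cells that are not intact. A point farther than $(A-1)r_0$ from all pits lies in a cell that is intact or adjacent to an intact cell. This proves the claim.

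{\em Ends of pieces.} The first $k$ points of a piece, and its last $k$ points, are its two {\em ends}. An end is a clique of $G_{r_H}$ that lies outside the core and within distance $3r_0$ of the pit $z$. Normalize for the moment so that $z=0$ and $r_0=1$. Let $g$ and $\varrho$ be the center and radius of the smallest ball containing the end. If $k=1$, then $\varrho=0$. If $p=2$, then $\varrho^2\le d/(2d+2)+o(1)$ by Jung's theorem, and $g$ is a convex combination of points of the end at distance exactly $\varrho$ from $g$. In both cases
\[
\|g\|^2\ge(1-2\beta)^2-\varrho^2 .
\]
Move $g$ directly away from $z$ by $1-\varrho-\beta$, to a point $y$. Since $\varrho$ is less than $1/\sqrt2$ by a constant depending on $d$, we have $\|y\|\ge1+2\beta$ for small $\beta$. So $y$ is in the shell, and all of $B(y,\beta)$ is within distance $1$ of every point of the end. Assign the end to an intact cell inside this ball. There are at most $2\eta L$ ends at each pit. By~\eqref{intact}, we can therefore ensure greedily that a cell with $M$ points receives at most $M/(10k)$ ends.

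{\em The tour.} Call a cell {\em thin} if it has fewer than $\mu/\ell^2$ points outside $D$. The movable points are the points outside $D$ in cells that are not thin. Form a multigraph on the intact cells as follows. Take a spanning tree with as many facet-sharing pairs as possible. For each piece add an edge between the cells assigned to its ends. For each cell that is neither intact nor thin add a loop at its host. Finally, double some tree edges so that all degrees are even.

Order the vertices of $H$ so that adjacent vertices are at most $k$ places apart. In cases (i) and (iii) the order is cyclic, and in case (ii) we omit the components already placed on $D$. Follow an Euler tour of the multigraph, embedding consecutive intervals of vertices. On traversing a piece, use its points in order. On traversing the loop of a cell, use its movable points. At each visit to an intact cell use $k$ of its movable points, except at one {\em main} visit. At the main visit use all its remaining movable points, and all points outside $D$ in the thin cells that it hosts.

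An intact cell with $M$ points is visited at most $M/(10k)+O(1)$ times, so its main interval has at least $M/3=\Omega(L)$ vertices. Those more than $k$ places from both ends of the interval include an independent set of size $\Omega(L/\ell)$. We give the $O(L/\ell^2)$ points from thin cells to vertices of this set.

Every edge now lies in $D$ and belongs to the fixed copy, or lies in one cell, or joins adjacent intact cells, or joins a cell to its host, or joins an end to its assigned cell. So {\bf L2} holds, and {\bf L1} is clear. Only edges inside $D$ are rigid, and $|D|=O(n^{1/4}L)$, which gives {\bf L3}. Suppose that all cells within distance $2r$ of a given cell are good and miss $D$. Then that cell is not a host and receives no end. By the choice of the tree, its tree edges go to cells sharing a facet with it. Hence it is clean, and {\bf L4} follows from {\bf P1}.
\end{proof}

\section{Rainbow subgraph construction}\label{sec:color}
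In the following statement the points are fixed and only the colors are random.

\begin{proposition}\label{main}
Fix $\delta$ and $K$. Let $H$ be admissible and have a $(\delta,K)$-loose embedding at radius $r$. Let $q\ge m$ and $\lambda=e(G_r)/q$.
\begin{enumerate}[(a)]
\item If $q-m\ge n/L$, or if $\lambda\ge(1+\Omega(1))\log\frac{q}{q-m+1}$, then a.a.s.\ $\rr\le r$.
\item If $\lambda\ge(1-o(1))L$ and a.a.s.\ $r^*\le1.1r$, then a.a.s.\ $\rr\le r\vee r^*$.
\end{enumerate}
\end{proposition}
We prove this in Sections~\ref{ss:swap}--\ref{ss:fill}. Write $r^+=r$ in case (a) and $r^+=r\vee r^*$ in case (b).

\subsection{Swaps}\label{ss:swap}
We begin with a lemma for use when there are spare colors. It leaves a set $J$ of vertices to be dealt with later, and it rarely moves their neighbors. A {\em rim edge} of a vertex $a$ is an edge of $H$ inside $N(a)$.

\begin{lemma}\label{swap}
Keep the cells of the loose embedding, and take any set of movable points satisfying {\bf L1}. Let $\phi$ be a bijection such that every shuffle maps the non-rigid edges of $\phi(H)$ into $G_r$. Let $Q_2\subseteq Q_1\subseteq[q]$, $J\subseteq V(H)$ and $\phi(N[J])\subseteq Z\subseteq\cX$. Some edges of $G_r$ are declared {\em blank}. An edge of $G_r$ is {\em fresh} if it is neither blank nor contained in $Z$. Assume the following.
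\begin{enumerate}[{\bf S1}]
\item The vertices of $J$ are at pairwise distance at least $4$ in $H$, and every vertex within distance $2$ of $J$ is mapped to a movable point.
\item Each cell has at most $\mu/\ell^3$ points of $Z$, and each point is on at most $\mu/\ell^3$ blank edges.
\item The images of the rim edges of $J$ have given distinct colors in $Q_2$. The fresh edges have independent uniform colors in $Q_1$.
\item $|Q_1|\ge n/3$, and $|Q_2|$ exceeds the number of non-rigid edges of $H-J$ by at least $|Q_1|/\ell^{30}$.
\end{enumerate}
Then a.a.s.\ there are $J'\subseteq J$ and a bijection $\psi$, obtained from $\phi$ by a shuffle and equal to $\phi$ on $N[J']$, with these properties. The non-rigid edges of $\psi(H-J')$ have distinct colors, and each is fresh or is the $\phi$-image of a rim edge of $J$. Both $|J\setminus J'|$ and the number of these colors outside $Q_2$ are negligible.
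\end{lemma}
\begin{proof}
We maintain $\psi$, $J'$ and a set of {\em settled} edges of $H$, whose images have distinct colors. Initially $\psi=\phi$, $J'=J$, and the rim edges of $J$ are settled. The rim edges of $J'$ will remain settled throughout. A non-rigid edge of $H-J'$ that is not settled is {\em pending}. A vertex is {\em free} if it is outside $N[J']$ and occupies a movable point. By {\bf S1}, every pending edge has a free end. A point is {\em heavy} once we have revealed the colors of at least $L^{0.9}$ fresh edges at it.

A {\em test} at a free vertex $u$ selects a free vertex $v$ in the same cell such that
\begin{itemize}
\item $N[u]\cap N[v]=\emptyset$, and $\psi(N[v])$ contains no heavy point and no point of $Z$;
\item the at most $2\Delta$ edges created by exchanging $\psi(u)$ and $\psi(v)$ are fresh and unrevealed.
\end{itemize}
It then reveals the colors of these edges. We show below that such a $v$ exists. The test is {\em proper} if the colors are distinct. It is {\em ideal} if, in addition, they lie in $Q_2$ and occur on no settled edge.

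To {\em perform} a proper test, exchange $\psi(u)$ and $\psi(v)$ and settle all edges at $u$ and $v$. Any other settled edge that has one of the new colors ceases to be settled. If it is a rim edge of some $a\in J'$, remove $a$ from $J'$. This makes at most $2\Delta(\Delta+1)\le3\Delta^2$ edges pending, and none if the test is ideal. Put $n_1=\lceil n\exp(-L^{0.7})\rceil$.

\medskip\noindent{\bf Procedure {\tt Swap}.}
In Phase~1, consider each vertex $u$ once. If $u$ is free and on a pending edge, make $\lceil L^{0.8}\rceil$ tests at $u$, and perform an ideal one if there is one. In Phase~2, repeat the following step while some edge is pending, but at most $2n_1$ times. Take a free end $u$ of a pending edge and make $\lceil L^{0.1}\rceil$ tests at $u$. Perform an ideal one if possible, and a proper one otherwise.

\medskip
We always have $|J\setminus J'|\le4\Delta n_1$, and at most $4\Delta n_1$ colors outside $Q_2$ are ever used. By {\bf S4} and~\eqref{deg}, each test is ideal with conditional probability at least $(2\ell^{30})^{-2\Delta}=L^{-o(1)}$. Markov's inequality shows that a.a.s.\ at most $n_1$ edges are pending after Phase~1, and that fewer than $n_1/(3\Delta^2)$ steps of Phase~2 lack an ideal test. A step lacks a proper test with probability $n^{-\omega(1)}$. Each step of Phase~2 settles a pending edge, so a.a.s.\ the procedure ends with no pending edge, as required.

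It remains to show that tests are always available. A test in Phase~2 {\em threatens} a point $z$ if one of its colors occurs on a settled edge within distance $2$, in $H$, of the vertex that would occupy $z$ after the exchange. This has conditional probability $O(\Delta^4/n)$. Hence $z$ is threatened $L^{0.4}$ times with probability at most $(L^2n_1/n)^{L^{0.4}}=n^{-\omega(1)}$. We may assume that no point is threatened so often. The rest of the argument is deterministic.

Vertices never leave their cells. A step that makes an edge at $w$ pending threatens the point occupied by $w$. So each cell sees $O(\mu)$ steps of Phase~1 and $O(\Delta^2\mu L^{0.4})$ steps of Phase~2, and thus $O(\mu L^{0.8})$ tests. The edges revealed by a test have length at most $r$ and an end in its cell. Hence each cell has $O(\Delta\mu L^{-0.1})$ heavy points.

Consider a point $z$ after the step in which it becomes heavy. It gains revealed edges only in steps at its occupant or at a neighbor of its occupant, and at most $\Delta$ per test. Its occupant changes only in a step at the occupant. A vertex that has just been exchanged is on no pending edge. So in Phase~1 the occupant changes at most once, and there are at most $2\Delta+1$ steps in which $z$ gains edges. The same holds in each stretch of Phase~2 with no threat to $z$. The number of revealed edges at any point is therefore at most
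\[
L^{0.9}+O(\Delta^2L^{0.8})+O(\Delta^2L^{0.4}L^{0.1})\le2L^{0.9}.
\]
With {\bf S2}, this shows that the conditions on $v$ exclude
\[
O(\Delta^2+\Delta\mu/\ell^3+\Delta^2\mu L^{-0.1}+\Delta L^{0.9})=o(\mu/\ell^2)
\]
of the vertices on movable points of the cell. By {\bf L1}, a test is available.
\end{proof}

We return to Proposition~\ref{main} and identify $H$ with its loose image, so that $V(H)=\cX$. Let $Q_0$ be the set of colors on the rigid edges. By {\bf L3}, these edges are a.a.s.\ rainbow.

Suppose first that $q-m\ge n/\ell^{26}$. Reveal which edges of $G_r$ have colors in $Q_0$ and declare them blank. By~\eqref{tail}, a.a.s.\ each point is on at most $\mu/\ell^3$ of them. Lemma~\ref{swap}, with $J=Z=\emptyset$ and $Q_1=Q_2=[q]\setminus Q_0$, then gives a rainbow copy of $H$ in $G_r$. So from now on we assume that
\begin{equation}\label{tight}
q-m<n/\ell^{26}.
\end{equation}
In particular, $n/2\le q\le\Delta n$ and $\lambda=\Omega(\mu/\Delta)=\Omega(L/\Delta)$.

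\subsection{Reserved vertices and colors}\label{ss:res}
All but $o(n)$ vertices have only movable points within distance $2$ in $H$. By greedy coloring and the pigeonhole principle, at least $2n/\ell^4$ of these have the same degree $j\ge1$ and are at pairwise distance at least $4$. Thinning them cell by cell gives a set $I_0$ of $\lfloor n/\ell^{10}\rfloor$ such vertices, with $O(\mu/\ell^6)$ in each cell. Put $Z=N[I_0]$, and let $E_0$ be the set of edges of $G_r$ that are neither rigid nor contained in $Z$. These sets do not depend on the colors. Each cell has at most $\mu/\ell^3$ points of $Z$, and $|E_0|=(1-o(1))\lambda q$.

Reveal the colors of the rim edges of $I_0$. Discard each vertex of $I_0$ that has a rim edge sharing its color with another rim edge or a rigid edge. A given vertex is discarded with probability $O(\Delta^4/\ell^{10})=o(1)$. In each cell, group the remaining vertices into {\em blocks} of size $2b$, where $b=\lceil L/\ell^{11}\rceil$, and discard the $O(bn/\mu)=o(|I_0|)$ vertices left over in all. Split each block into two {\em halves} of size $b$. A.a.s.\ the union $I$ of the blocks has $|I|\sim n/\ell^{10}$.

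For $a,x$ in one block, the {\em star} $S(a,x)=\{xw:w\in N(a)\}$ consists of the edges used when the vertex $a$ is placed at the point $x$. The stars are pairwise disjoint $j$-sets of edges of $G_r$. They lie inside $Z$ and contain no rigid edge and no rim edge of $I_0$. A star is {\em inner} if $a$ and $x$ are in the same half. Let $E_{\rm in}$ be the union of the inner stars.

A {\em seed} consists of three independent random objects:
\begin{itemize}
\item a shuffle $\sigma$ that permutes each half uniformly and fixes all other points;
\item a set $J$ consisting of a uniform subset of size $b'=\lceil b/\ell^{12}\rceil$ of each half;
\item a uniform set $R$ of $\rho=\lfloor(1-\ell^{-3})j|J|\rfloor$ colors, chosen among the colors that occur on no rigid edge and no rim edge of $I_0$.
\end{itemize}
Different halves are treated independently. Note that $|J|\sim n/\ell^{22}$, and that $\sigma$ is itself a loose embedding of $H$. Until Section~\ref{ss:fill} we fix the seed; all estimates are uniform in it.

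An {\em option} is a pair $\{a,a'\}\subseteq J$ from opposite halves of a block. Its edges are those of $S(a,\sigma(a'))\cup S(a',\sigma(a))$, and one of these $2j$ edges is designated in advance as its {\em lead}. There are $b'|J|/2$ options. Their edge sets are disjoint from each other and from $E_{\rm in}$. An option is {\em valid} if its other $2j-1$ edges have colors in $R$. A valid option whose lead has color $c$ is an {\em option for $c$}. The number of options for $c$ is binomial, with mean
\[
\Lambda=\frac{b'|J|}{2q}\Big(\frac\rho q\Big)^{2j-1}=L^{1-o(1)}
\]
by~\eqref{deg}. A color outside $Q_0$ is {\em poor} if it has fewer than $\Lambda/2$ options. This has probability at most $e^{-\Lambda/8}$, so the set $P$ of poor colors a.a.s.\ has negligible size. An option {\em involves} its two vertices and the colors of its edges other than the lead.

\begin{lemma}\label{expand}
A.a.s.\ the following holds for all $1\le t\le2j|J|/\ell^3$. If $U'$ is a set of $t$ colors and $X\subseteq J\cup R$ has at most $6jt$ elements, then fewer than $\Lambda t/4$ options for colors in $U'$ involve an element of $X$.
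\end{lemma}
\begin{proof}
We may take $|X|=6jt$. The number in question is a sum of independent indicators, with mean at most
\[
\Lambda t\big(2|X|/|J|+2j|X|/\rho\big)\le30\Lambda jt^2/|J| .
\]
Put $x=400jt/|J|$, so that $x\le1/\ell$. By~\eqref{tail}, the number reaches $\Lambda t/4$ with probability at most $x^{\Lambda t/4}$. There are at most $(eq/t)^{7jt}$ pairs $(U',X)$, and $eq/t\le\ell^{25}/x\le x^{-26}$. Since $j=o(\Lambda)$, the total probability is at most $\sum_{t\ge1}\ell^{-\Lambda t/5}=o(1)$.
\end{proof}

\subsection{Poor colors}\label{ss:poor}
Poor colors will be placed in the copy by Lemma~\ref{force}. Call a color {\em missing} if it does not appear on $G_r\setminus E_{\rm in}$. Every missing color is poor.

\begin{lemma}\label{poor}
A.a.s.\ there is a rainbow matching $F\subseteq G_{r^+}$ of usable edges, with at most $\mu/\sqrt L$ ends in each cell, that uses only poor colors and omits at most $q-m$ of them. Its edges in $E_{\rm in}$ have missing colors.
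\end{lemma}
\begin{proof}
Call a color {\em scarce} if it appears fewer than $\sqrt L$ times on $E_0$. Since $\lambda\gg\sqrt L$, a given color is scarce with probability at most $e^{-(1-o(1))\lambda}$, by~\eqref{tail}. We first deal with the scarce poor colors.

In case (a), the first hypothesis implies the second, because $\lambda\gg\log(\Delta L)$. The expected number of scarce colors is thus $o(q-m+1)$. A.a.s.\ there are at most $q-m$ of them, and we leave them out of $F$.

In case (b), a given edge has a scarce color with probability at most $e^{-(1-o(1))\lambda}$. Two given edges both have scarce colors with probability at most $e^{-(2-o(1))\lambda}+e^{-(1-o(1))\lambda}/q$; to see this, count the other edges of $E_0$ that have either color. The graph $G_{1.1r}$ has $O(n^{1-1/K}\mu)$ unusable edges and $O(n\mu^3)$ pairs of edges meeting a common cell, and $\mu=e^{o(\lambda)}$. So a.a.s.\ its edges of scarce colors are all usable, and no two of them meet the same cell. For each scarce poor color that appears on $G_{r^+}$, put one edge of $G_{r^+}$ of that color in $F$, taking it from $G_r\setminus E_{\rm in}$ if possible. At most $q-m$ colors do not appear on $G_{r^+}$.

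Now condition on the colors of all pairs outside $E_0$, on the number of times each color appears on $E_0$, and on the positions of the scarce colors. The remaining colors are arranged uniformly on the rest of $E_0$. For each poor color that is not scarce, in turn, reveal $\lceil\sqrt L\rceil$ random edges of that color in $E_0$. These form a uniform subset of the $\Omega(n\mu)$ edges not yet revealed. An edge cannot be added to $F$ only if it is unusable, or meets $F$, or meets a cell that already has more than $\mu/\sqrt L-2$ ends. There are $O(n^{1-1/K}\mu+|P|\mu\sqrt L)$ such edges, a fraction $\exp(-\Omega(L^{0.7}))$ of those available. So one of the revealed edges can be added, except with probability $\exp(-\Omega(L^{1.2}))=n^{-\omega(1)}$.
\end{proof}

\subsection{The other colors outside the reserve}\label{ss:cover}
Call the seed {\em successful} if there are a set $J'\subseteq J$, a set $R'\subseteq R$ and a bijection $\psi:V(H)\to\cX$ with the following properties.
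\begin{enumerate}[{\bf C1}]
\item $|J'|\ge(1-\ell^{-2})|J|$ and $|R'|=j|J'|$. Moreover, $\psi=\sigma$ on $N[J']$.
\item $\psi(H-J')$ is a rainbow subgraph of $G_{r^+}$ with no color from $R'$. Its edges in $E_{\rm in}$ have missing colors.
\item No missing color lies in $R'$ or appears on a star $S(a,\sigma(a))$ with $a\in J'$.
\end{enumerate}

\begin{lemma}\label{cover}
The seed is a.a.s.\ successful.
\end{lemma}
\begin{proof}
Put $Q_1=[q]\setminus(P\cup Q_0)$ and $Q_2=Q_1\setminus R$. Condition on the colors of $G_r\setminus E_0$, which determine $P$. Reveal all other pairs with colors in $P\cup Q_0$, together with their colors. Declare blank the rigid edges and the edges of $E_0$ just revealed. The other edges of $E_0$ have independent uniform colors in $Q_1$. Since $|P\cup Q_0|$ is negligible,~\eqref{tail} shows that a.a.s.\ each point is on at most $\mu/\ell^3$ blank edges.

Every color that is not poor appears on $G_r$. So the positions of the poor colors determine $r^+$, and we can use them alone to select $F$ as in Lemma~\ref{poor}. Apply Lemma~\ref{force} to $\sigma$ and $F$ to obtain $\phi_1$. Property {\bf L1} persists, since only clean cells lose movable points. Let $J_1$ consist of those $a\in J$ for which
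\begin{itemize}
\item on the vertices within distance $2$ of $a$, the map $\phi_1$ agrees with $\sigma$ and avoids the ends of $F$;
\item no rim edge of $a$, and no edge of $S(a,\sigma(a))$, has a poor color.
\end{itemize}
The first condition removes $O(\Delta^2L|P|)$ vertices. The rim edges remove at most $|P|$, as their colors are distinct. The inner stars are independent of $P$, so they remove at most $j|J||P|/q$ in expectation. Thus $|J\setminus J_1|$ is a.a.s.\ negligible.

Up to a negligible error, $|Q_2|$ exceeds the number of non-rigid edges of $\phi_1(H-J_1)$ by
\[
(q-\rho)-(m-j|J|)=(1+o(1))j|J|/\ell^3,
\]
where we used~\eqref{tight}. So Lemma~\ref{swap} applies to $\phi_1$ and $J_1$, and gives $\psi$ and a set $J_2\subseteq J_1$. The rigid edges have distinct colors in $Q_0\cup P$, so $\psi(H-J_2)$ is rainbow. It uses a negligible number of colors of $R$. Let $U$ be the set of colors of $Q_2$ that it does not use. Then $|U|\le2j|J|/\ell^3$.

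We shall use one option for each color of $U$. Call a valid option {\em spoiled} if it has a vertex outside $J_2$, or involves a color that is poor or used by $\psi(H-J_2)$, or repeats a color among its edges other than the lead. By~\eqref{tail}, a.a.s.\ no color appears on more than $L$ edges of options. Each vertex is in at most $L$ options, and the expected number of options with a repeated color is $O(\Delta^2L)$. Hence the number of spoiled options is a.a.s.\ negligible.

Let $\cO$ be the set of valid options whose lead has a color in $Q_1$, so that $|\cO|\ge|Q_1|\Lambda/2\ge n$. Make all the choices above by fixed rules. They then depend on the colors of the options only through $P$ and the positions of the poor colors. Permuting the lead colors within $\cO$ therefore preserves $P$, $\cO$, $\psi$, $J_2$ and the set of spoiled options. It also preserves the probability of the coloring. Condition on the coloring up to such a permutation. The options for a color $c\in Q_1$ are now a uniform subset of $\cO$, of a given size between $\Lambda/2$ and $L$. At least $\Lambda/4$ of them are spoiled with probability at most
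\[
\big(L\exp(-\Omega(L^{0.7}))\big)^{\Lambda/4}=n^{-\omega(1)}.
\]
So a.a.s.\ each color in $U$ has at least $\Lambda/4$ unspoiled options.

View an unspoiled option for $c\in U$ as a hyperedge consisting of $c$ and the $2j+1$ elements of $J\cup R$ that it involves. By Lemmas~\ref{expand} and~\ref{hax}, we can choose pairwise disjoint hyperedges, one for each $c\in U$. For each chosen option $\{a,a'\}$, exchange $\psi(a)$ and $\psi(a')$, and remove $a,a'$ from $J_2$. Let $J'$ be what remains. Then $|J'|=|J_2|-2|U|\ge(1-\ell^{-2})|J|$, and $\psi(H-J')$ is rainbow.

This graph uses all of $Q_0\cup Q_2$, and it leaves $q-m+j|J'|$ colors unused. At most $q-m$ of these are poor, so we can choose $R'\subseteq R\setminus P$ among the others. Its only possible edges in $E_{\rm in}$ are those of $F$. Since missing colors are poor, {\bf C1}--{\bf C3} hold.
\end{proof}

\subsection{The last vertices}\label{ss:fill}
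We now let the seed vary. Let $\cF$ record the colors of all pairs outside $E_{\rm in}$, and the positions and colors of the edges in $E_{\rm in}$ with missing colors. Whether a seed is successful is determined by $\cF$. By Lemma~\ref{cover} and Markov's inequality, $\cF$ is a.a.s.\ such that at least half of all seeds are successful. Fix such an $\cF$, and let $Q'$ be the set of colors that are not missing. Given $\cF$, the inner stars with no missing color carry independent uniform elements of $(Q')^j$. Let $Y$ be the set of pairs consisting of such a star and a coloring of it from $Q'$.

Define a random set $S\subseteq Y$ as follows. Take a uniform successful seed, with $J',R',\psi$ chosen by a fixed rule. Distribute the colors of $R'$ over the edges of the stars $S(a,\sigma(a))$, $a\in J'$, by a uniform bijection. Let $S$ be the resulting set of colored stars. If the true coloring agrees with some possible value of $S$, then the corresponding $\psi(H)$ is a rainbow copy of $H$ in $G_{r^+}$.

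Let $S_0\subseteq Y$ have $t\ge1$ elements and lie in some possible value of $S$. It prescribes $t$ vertices, their images under $\sigma$, and $jt$ distinct colors. Write $(x)_i$ for the falling factorial, and recall that $(b)_i\ge(b/e)^i$. For a uniform seed, the $t$ vertices lie in $J$ and have the prescribed images with probability at most $(eb'/b^2)^t$. The set $R$ is drawn from at least $(1-\ell^{-2})q+\rho$ colors. So, independently, it contains the prescribed colors with probability at most $(\rho)_{jt}\big((1-\ell^{-2})q\big)^{-jt}$. Given a successful seed with these properties, the colors land on the prescribed edges with probability at most $1/(u)_{jt}$, where $u=|R'|\ge(1-\ell^{-2})\rho$, and we may assume $u\ge jt$. The ratios $(\rho-i)/(u-i)$ are nondecreasing in $i$, so
\[
\frac{(\rho)_{jt}}{(u)_{jt}}\le\binom\rho u^{jt/u}\le\exp\big(O(jt\,\ell^{-2}\log\ell)\big)=e^{o(t)} .
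\]
Conditioning on success costs a factor of at most $2$. Since $b'/b^2\sim1/(\ell L)$, we conclude that
\[
\Pr(S\supseteq S_0)\le\pi^t,\qquad\text{where}\quad\pi=\frac{10}{\ell Lq^j}.
\]
Now $|Q'|^{-j}\ge q^{-j}=\omega(\pi\log n)$. By Lemma~\ref{spread}, if the elements of $Y$ are retained independently with probability $|Q'|^{-j}$, then a.a.s.\ some possible value of $S$ is retained.

The true coloring instead retains exactly one uniform coloring of each star. This is at least as good, by a comparison in the style of McDiarmid~\cite{McD}. Change from the first model to the second one star at a time. A value of $S$ includes at most one coloring of each star. So, given all other stars, either we have already succeeded, or we succeed exactly when one of $i$ specified colorings of the present star is retained. The probability of this changes from $1-(1-|Q'|^{-j})^i$ to $i|Q'|^{-j}$, which is no smaller. This proves Proposition~\ref{main}.\qed

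\subsection{The hitting radius}
Suppose that $q-m<n/L$ and that $H$ has maximum degree $O(\ell)$. The number of edges needed to see $m$ colors has mean $q\sum_{i=q-m+1}^q1/i$ and variance $O(q^2)$. It is therefore a.a.s.\ $(1+o(1))q\log\frac q{q-m+1}$. Also, Chebyshev's inequality gives $e(G_r)\sim\theta n^2r^d/2$ a.a.s.\ whenever $r\to0$ and $n^2r^d\to\infty$. Hence a.a.s.
\begin{equation}\label{coupon}
r^*\sim\tau,\qquad\text{where $\tau$ is defined by}\quad\theta n^2\tau^d/2=q\log\frac q{q-m+1}.
\end{equation}
Choose deterministic radii $\tau^-\sim\tau^+\sim\tau$ such that a.a.s.\ $\tau^-\le r^*\le\tau^+$.

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
We may assume that $\e\le1/10$. In general, let $r_1=(1+\e)r_H\vee Cr_0$, with $C$ from Lemma~\ref{general}. For bandwidth $o(L)$ let $r_1=(1+\e)r_H$, and for Theorem~\ref{th2} let $r_1=r_H$. By Lemmas~\ref{general} and~\ref{band}, a.a.s.\ $H$ has a loose embedding at every radius in $[r_1,2d]$. We condition on the points and apply Proposition~\ref{main}.

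If $q-m\ge n/L$, then part (a) with $r=r_1$ gives $\rr\le r_1$. Otherwise, part (a) applies with $r=r_1\vee(1+\e/2)\tau$, and~\eqref{coupon} gives $\rr\le r_1\vee(1+\e)r^*$. Finally, if $q-m\le n^{o(1)}$, take $r=r_1\vee\tau^-$. Then $\lambda\ge(1-o(1))L$ and a.a.s.\ $r^*\le1.1r$. So part (b) gives $\rr\le r\vee r^*=r_1\vee r^*$ a.a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(a) By Lemma~\ref{band}(a) and~\eqref{coupon}, a.a.s.\ $n(r_H\vee r^*)^d=O(\ell L)$. Define $r$ by $nr^d=L^{1+\e/2}$. A.a.s.\ $G_r$ has maximum degree $D=O(L^{1+\e/2})$, and so contains at most $nD^n$ copies of $H$. Each is rainbow with probability
\[
m!/m^m\le e\sqrt m\,e^{-m}\le e\sqrt m\,L^{-(1+\e)n}.
\]
The expected number of rainbow copies tends to $0$, so a.a.s.\ $\rr>r$.

(b) Here $r_H\sim r_0$, while $\theta n\tau^d\sim(k-1)(1-a)L$. So for large $k$, a.a.s.\ $r_H<r^*$. Place $\Theta(n/L)$ disjoint boxes of side $3\tau$ in the cube. In each, take three balls of radius $\tau/10$ whose centers lie on a line at spacing $0.7\tau$. Each ball contains a point with probability $1-o(1)$. So a.a.s.\ $G_{\tau^-}$ has $\Theta(n/L)$ disjoint paths $xyz$ with $\|x-z\|>\tau^+$.

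Condition on the points, and let $M=e(G_{\tau^+})\sim(1-a)qL$. Call one of these paths {\em special} if each of its two edges has a color that appears only once on $G_{\tau^+}$. This has probability
\[
\gamma=(1-1/q)(1-2/q)^{M-2}=n^{-2(1-a)+o(1)}.
\]
Two paths are both special with probability at most $(1-4/q)^{M-4}\le(1+o(1))\gamma^2$. Since $a>1/2$, Chebyshev's inequality shows that a.a.s.\ some path $xyz$ is special. Exactly $m$ colors appear on $G_{r^*}$, so a rainbow $K_k$-factor of $G_{r^*}$ would use both $xy$ and $yz$. It would then use $xz$, which is not an edge of $G_{r^*}$.
\end{proof}

\end{document}
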